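# The Siegel–Weil theorem for snt-modules in the optimal range

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Garland and Zhu [GZ1] proved a Siegel–Weil formula for the non-reductive commuting pairs attached to symplectic nilpotent $t$-modules, and used it in [GZ2] to treat loop groups. They impose one condition to make the Eisenstein series converge, and a second for the theta integral. We find the exact range of convergence of each side and prove the formula wherever both converge. We also give a form of it that holds wherever the theta integral converges.

We begin with the classical theorem. Let $F$ be a number field, $\mathbf A$ its adele ring, and $\psi$ a non-trivial character of $\mathbf A/F$. Let $V$ be a non-degenerate quadratic space over $F$ of dimension $m\ge1$ and Witt index $r$, other than the hyperbolic plane, and put $G=O(V)$. For the pair $(Sp_{2n},G)$, Weil [W] showed that the theta integral converges if $r=0$ or $m-r>n+1$, and that it equals the Siegel Eisenstein series if $m>2n+2$. Kudla and Rallis [KR], followed by others, extended the identity by analytic continuation to the whole range in which the theta integral converges.

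An *snt-module* is a finite dimensional symplectic $F$-space with a nilpotent self-adjoint operator $t$. By [GZ1, Lemma 2.2] it has the form
$$M=H_{k_1}\oplus\dots\oplus H_{k_n},\qquad H_k=F[t]/(t^k)\oplus F[t]/(t^k),$$
where $\langle(a,b),(a',b')\rangle$ is the coefficient of $t^{k-1}$ in $ab'-a'b$. We assume $n\geq1$ and put
$$k=\max_i k_i,\qquad n'=\#\{i: k_i\ge2\}.$$
Let $M_-$ and $M_+$ be the sums of the first and of the second summands. The $F$-group $G^q=G(F[t]/(t^k))$ acts on $M\otimes V$ from the right. It is the semi-direct product of $G$ and its unipotent radical $N$. For an $F$-group $\mathcal H$ we write $[\mathcal H]=\mathcal H(F)\backslash\mathcal H(\mathbf A)$, with total volume $1$. Adelic vector spaces carry the measure for which the rational points have covolume $1$.

For a finite dimensional module $W$ on which $t$ is nilpotent, let $F_W$ be the space of symmetric bilinear forms $\rho$ on $W$ with $\rho(tw,w')=\rho(w,tw')$. We extend $\rho$ to $W\otimes V$ by the form of $V$ and put $\psi_\rho(x)=\psi(\frac12\rho(x,x))$. By [GZ1, Lemma 3.2], the set $Gr(M,t)$ of $t$-stable Lagrangian subspaces consists of the spaces
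$$U(W,\rho)=\{w+\rho w: w\in W\}+W^\perp .$$
Here $W\subset M_-$ is a submodule, $W^\perp$ is its annihilator in $M_+$, and $\rho\in F_W$ is regarded as a map $W\to M_+/W^\perp$. For $\phi\in\mathcal S((M_-\otimes V)_{\mathbf A})$ put
$$E(\phi,U(W,\rho))=\int_{(W\otimes V)_{\mathbf A}}\phi\,\psi_\rho\,dx,\qquad \theta(\phi)=\sum_{x\in M_-\otimes V}\phi(x),$$
$$\mathrm{Et}(\phi)=\sum_{U\in Gr(M,t)}E(\phi,U),\qquad \mathrm{It}(\phi)=\int_{[G^q]}\theta(g\cdot\phi)\,dg,$$
where $(g\cdot\phi)(x)=\phi(xg)$. Let $(W\otimes V)^\circ$ be the set of elements of $W\otimes V$ that lie in $W'\otimes V$ for no proper submodule $W'$. The two sides are the sums over $W$ of
$$\mathrm{Et}_W(\phi)=\sum_{\rho\in F_W}\int_{(W\otimes V)_{\mathbf A}}\phi\,\psi_\rho\,dx,\qquad \mathrm{It}_W(\phi)=\int_{[G^q]}\sum_{x\in(W\otimes V)^\circ}\phi(xg)\,dg .$$

The main theorem of [GZ1] states that $\mathrm{Et}=\mathrm{It}$ provided that $m>6n+2$, and that either $r=0$ or $m-r>k_1+\dots+k_n+1$. Liu and Zhu [LZ] later studied the convergence of theta integrals on loop groups and extended the formula of [GZ2] to isotropic $V$. We know of no later improvement of the hypotheses for snt-modules. We prove the following.

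**Theorem 1.1.** *The series $\mathrm{Et}(\phi)$ converges absolutely for all $\phi$ if and only if $m>2n+2$. In this range $\mathrm{It}(\phi)$ also converges absolutely, and*
$$\mathrm{Et}(\phi)=\mathrm{It}(\phi),\qquad \mathrm{Et}_W(\phi)=\mathrm{It}_W(\phi)\quad\text{for every }W.$$

The range is thus Weil's, whatever the $k_i$ and the Witt index may be. Both sides are independent of the polarization [GZ1, §8], so the first identity holds in every model of the Weil representation.

**Theorem 1.2.** *The integral $\mathrm{It}(\phi)$ converges absolutely for all $\phi$ if and only if*
$$r=0\qquad\text{or}\qquad m>n+\max(r+1,\;n'+2).\tag{1.1}$$

For $n'=0$ this is Weil's criterion. If $V$ is isotropic and all $k_i\ge2$, it says $m>2n+2$, so the two sides converge in exactly the same range.

There remains the part of (1.1) where $m\le 2n+2$. Put $\bar W=W/tW$, so that $F_{\bar W}\subset F_W$. Then $Gr(M,t)$ is the disjoint union of the *cells* $\{U(W,\rho+\beta):\beta\in F_{\bar W}\}$. Each is the big cell of an ordinary Lagrangian Grassmannian. In §7 we give the sum of $E(\phi,U)$ over a cell a regularized value, defined by classical Siegel Eisenstein series alone. Let $K$ be the standard maximal compact subgroup of $Sp(M)(\mathbf A)$.

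**Theorem 1.3.** *If (1.1) holds and $\phi$ is $K$-finite, then $\mathrm{It}(\phi)$ is the sum of the regularized values of the cells.*

One cannot instead regularize the whole series at once, as Kudla and Rallis do for $k=1$. Here is an explicit example. Take $F=\mathbb Q$, $M=H_2$, and let $V$ be the quaternion algebra ramified at $2$ and $\infty$. Let $H(U)$ be the standard height of $U$. For the Gaussian attached to the Hurwitz order we show that
$$\lim_{s\to0^+}\sum_{U\in Gr(M,t)}E(\phi,U)H(U)^{-s}=\mathrm{It}(\phi)+\frac{6\log2}{\pi^2}.\tag{1.2}$$
So the direct analogue of the Kudla–Rallis theorem already fails at $m=2n+2$. We do not regularize divergent theta integrals, and we do not pass to loop groups.

Several of our tools are old. The comparison of an Eisenstein series with its constant term is due to Godement. Garland [G] used it, together with the Gindikin–Karpelevich recursion, for loop groups. Eisenstein series were treated as height zeta functions in [FMT], and sums over Schubert varieties are studied in [BC, CG]. The transitivity statement in Lemma 4.1 is a variant of the classification of orbits in [GZ1, §5]. We use the classical Siegel–Weil theorem as an input, but not the convergence theorem of [GZ2].

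The paper is organized as follows. In §2 we prove the convergence of the height zeta function of $Gr(M,t)$, and in §3 we apply it to $\mathrm{Et}$. In §4 we carry out the integration over $N$. Theorem 1.1 is proved in §5, Theorem 1.2 in §6, and Theorem 1.3 and (1.2) in §7.

## 2. Heights of $t$-Lagrangian subspaces

On $F_v^d$ we use the maximum norm if $v$ is finite, the Euclidean norm if $v$ is real, and the square of the Hermitian norm if $v$ is complex. A *normed space* is an $F$-space with local norms obtained from these by an element of $GL_d(\mathbf A)$. Subspaces, quotients, tensor products and exterior powers inherit norms. The height of a normed space $Y$ is $H(Y)=\prod_v\|\omega\|_v$, where $\omega$ generates $\det Y$. We have $H(Y)=H(Y')H(Y/Y')$ for $Y'\subset Y$.

We norm $M$ by the basis formed by the elements $(t^a,0)$ and $(0,t^a)$ of its summands. The group $K$ is the stabilizer of these norms. The operator $t$ does not increase norms. A subspace $Y\subset M$ and its symplectic complement have the same height, and $H(Y)\ge1$.

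**Lemma 2.1.** *Let $e,f$ be a basis of a normed plane over $F_v$, and let $z>1$. Then*
$$\int_{F_v}\|e+xf\|^{-z}dx=c_v(z)\,\|f\|^{z-2}\|e\wedge f\|^{1-z},\qquad c_v(z)=\int_{F_v}\|(1,x)\|^{-z}dx<\infty .$$
*The product $\prod_v c_v(z)$ converges for $z>2$.*

*Proof.* Translate $x$ to make $e$ orthogonal to $f$, and then rescale $x$. For almost all $v$ we have $c_v(z)=(1-q_v^{-z})/(1-q_v^{1-z})$. $\square$

**Theorem 2.2.** *The series $\sum_{U\in Gr(M,t)}H(U)^{-s}$ converges for $s>n+1$.*

*Proof. Step 1: Schubert cells.* Let $e_1,\dots,e_{2n}$ be a symplectic basis of $F((t))^{2n}$, in which $e_i$ pairs to $1$ with $e_{2n+1-i}$ for $i\le n$. Define $e_a$ for all $a\in\mathbb Z$ by $e_{a+2n}=te_a$. The residue of the symplectic form pairs $e_a$ with $e_{1-a}$. Let $L_a$ be the closed span of the $e_b$ with $b>a$, so that $L_a^\perp=L_{-a}$. If
$$\Lambda=\bigoplus_{i\le n}\big(F[[t]]e_i\oplus t^{k_i}F[[t]]e_{2n+1-i}\big),$$
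then $M\cong\Lambda^\perp/\Lambda$, and the basis of $M$ corresponds to a subset of the $e_a$. So $Gr(M,t)$ is the set of self-dual lattices between $\Lambda$ and $\Lambda^\perp$. These lie in finitely many orbits of the Iwahori subgroup of $Sp_{2n}(F((t)))$ that fixes all the $L_a$. It suffices to sum over one orbit.

Let $s_0,\dots,s_n$ be the simple affine reflections and $\alpha_i^\vee$ the simple coroots. By the Bruhat decomposition [Ku], an orbit is an affine space with parametrization
$$x\mapsto L_0\,g(x),\qquad g(x)=y_{i_1}(x_1)\cdots y_{i_\ell}(x_\ell).$$
Here $\sigma=s_{i_1}\cdots s_{i_\ell}$ is a reduced word, $\sigma$ is minimal in the coset $\langle s_1,\dots,s_n\rangle\sigma$, and $y_i(x)=\dot s_iu_i(x)$, with $u_i$ the simple root subgroup. The element $y_i(x)$ acts by matrices of determinant $1$ on the planes $\langle e_a,e_{a+1}\rangle$ with $a\equiv\pm i \pmod{2n}$, and it fixes the other basis vectors. Moreover $e_{i+1}y_i(x)=\pm(e_i+xe_{i+1})$.

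*Step 2: the local integrals.* The $y_i(x)$ act on the span of the semi-infinite wedges of the $e_a$, which we norm by these wedges. Put $\omega_a=e_{a+1}\wedge e_{a+2}\wedge\cdots$. If $g$ is a product of elements $y_i(x)$ with $x\in F_v$, then $\omega_ag$ is a Plücker vector of $L_ag$. Put $h_a(g)=\|\omega_ag\|_v$. The height of $L_0g(x)$ is $\prod_v\|\omega_0g(x)\|_v$.

Multiplication by $t$ shows that $h_{a+2n}=h_a$. We also have $h_{-a}=h_a$. Indeed, the isometry that takes Plücker vectors to those of the orthogonal complement sends $\omega_ag$ to a multiple of $\omega_{-a}g$. The multiplier is a nowhere vanishing polynomial in the parameters, so it equals its value $\pm1$ at the origin.

For $0\le a\le n$ with $a\ne i$ we have $h_a(y_i(x)g)=h_a(g)$. Also $\omega_iy_i(x)=\pm(e_i+xe_{i+1})\wedge\omega_{i+1}$. Apply Lemma 2.1 in the plane $L_{i-1}g/L_{i+1}g$, with $e=e_ig$ and $f=e_{i+1}g$. There $\|f\|=h_i/h_{i+1}$ and $\|e\wedge f\|=h_{i-1}/h_{i+1}$. We get
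$$\int_{F_v} h_i(y_i(x)g)^{-z}dx=c_v(z)\,h_i(g)^{z-2}\big(h_{i-1}(g)h_{i+1}(g)\big)^{1-z}.$$
For a weight $\mu$ put $h_\mu=\prod_{i=0}^n h_i^{-1-\langle\mu,\alpha_i^\vee\rangle}$. Since $h_{-1}=h_1$ and $h_{n+1}=h_{n-1}$, the last formula says that
$$\int_{F_v} h_\mu(y_i(x)g)\,dx=c_v\big(1+\langle\mu,\alpha_i^\vee\rangle\big)\,h_{s_i\mu}(g).$$

Now $h_0^{-s}=h_\mu$, where $\langle\mu,\alpha_0^\vee\rangle=s-1$ and $\langle\mu,\alpha_i^\vee\rangle=-1$ for $i\ge1$. Integrating over $x_1,x_2,\dots$ in turn gives
$$\int_{F_v^\ell}h_0(g(x))^{-s}dx=\prod_{p=1}^\ell c_v(z_p),\qquad z_p=1+\langle\mu,\beta_p^\vee\rangle,\quad \beta_p^\vee=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}^\vee,\tag{2.1}$$
provided that all $z_p>1$.

The element $\delta^\vee=\alpha_0^\vee+\dots+\alpha_n^\vee$ is fixed by the Weyl group, and $\langle\mu,\delta^\vee\rangle=s-n-1$. Write $\beta_p^\vee=d\delta^\vee-\gamma$, where $d\ge0$ and $\gamma$ is a coroot of $Sp_{2n}$. The element $\sigma^{-1}$ makes $\beta_p^\vee$ negative. By minimality, it keeps the positive coroots of $Sp_{2n}$ positive. Hence $\gamma>0$ and $d\ge1$, and
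$$z_p=1+d(s-n-1)+\operatorname{ht}(\gamma)>2 .$$
So the product of (2.1) over all $v$ converges.

*Step 3: the sum.* For large $D$, the pro-unipotent radical of the Iwahori subgroup acts on $L_{-D}/L_D$ through a unipotent $F$-group $\mathcal N$, and this group is transitive on the orbit. Invertible functions on an affine space are constant. Hence $\mathcal N$ preserves the form $dx$, and $\omega_0g(x)u=\omega_0g(x\cdot u)$ for $u\in\mathcal N$.

Elements of a relatively compact fundamental domain for $[\mathcal N]$ change the adelic norm $\|\cdot\|=\prod_v\|\cdot\|_v$ by a bounded factor. Therefore
$$\sum_{x\in F^\ell}\|\omega_0g(x)\|^{-s}\ll\int_{[\mathcal N]}\sum_{x\in F^\ell}\|\omega_0g(x)u\|^{-s}du=\int_{\mathbf A^\ell}\|\omega_0g(x)\|^{-s}dx<\infty .\qquad\square$$

## 3. The Weil representation and the $t$-Eisenstein series

We norm $V$ by a fixed basis. For a normed space $Y$ we define a function on $(Y\otimes V)_{\mathbf A}$ by
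$$\Phi_Y(y)=\prod_{v\mid\infty}(1+\|y\|_v)^{-A}\prod_{v\nmid\infty}\mathbf 1\big[\|y\|_v\le C_v\big].$$
Here $A$ is as large as we please, and $C_v=1$ for almost all $v$. These constants do not depend on $Y$.

An element $y=y_-+y_+$ of $(M\otimes V)_{\mathbf A}$ acts through the Heisenberg group by
$$(y\cdot\phi)(x)=\phi(x+y_-)\,\psi\big(\langle x+\tfrac12y_-,y_+\rangle\big).$$
If $U=M_+\gamma$ with $\gamma\in Sp(M)(F)$, then $E(\phi,U)=(\gamma\cdot\phi)(0)$, where $\gamma$ acts by the Weil representation [GZ1, §1].

**Lemma 3.1.** *Let $\phi$ range over a bounded subset of $\mathcal S((M_-\otimes V)_{\mathbf A})$. There are constants $C_v$ such that, for every $A$, and uniformly in $\phi$, $U$ and $y$,*
$$|E(y\cdot\phi,U)|\ll H(U)^{-m/2}\,\Phi_{M/U}(y).$$

*Proof.* Write $U=M_+\gamma$ and $\gamma=p\kappa$, where $\kappa\in K$ and $p$ stabilizes $M_+$. The determinant of $p$ on $M/M_+$ has absolute value $H(U)^{-1}$. The formula for the action of the Siegel parabolic subgroup gives
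$$|E(y\cdot\phi,U)|=|(\gamma\cdot\phi)((y\gamma^{-1})_-)|=H(U)^{-m/2}\,|(\kappa\cdot\phi)((y\kappa^{-1})_-)| .$$
The functions $\kappa\cdot\phi$ form a bounded set, and $\kappa$ induces an isometry from $M/M_+$ to $M/U$ at every place. $\square$

**Theorem 3.2.** *If $m>2n+2$, then $\mathrm{Et}(\phi)$ converges absolutely, and uniformly on bounded sets. If $m\le2n+2$, it fails to converge absolutely for some $\phi$.*

*Proof.* The first assertion follows from Lemma 3.1 with $y=0$, together with Theorem 2.2.

For the second, let $W$ be the kernel of $t$ on $M_-$, so that $F_W=\mathrm{Sym}_n(F)$. Suppose that $\mathrm{Et}_W(\phi)$ converges absolutely for all $\phi$. By the Banach–Steinhaus theorem, the sum of the absolute values is bounded on compact sets of functions $\phi$. Hence $\rho\mapsto\int\phi\,\psi_\rho\,dx$ is integrable on $\mathrm{Sym}_n(\mathbf A)$.

Take $\phi=\prod\phi_v\ge0$ with $\phi(0)>0$. For almost all $v$, the local factor equals $1$ on integral $\rho$. It has absolute value $q_v^{-m/2}$ on the $q_v^n-1$ cosets of integral matrices whose polar part is simple and of rank one. So $\prod_v\big(1+(q_v^n-1)q_v^{-m/2}\big)$ converges, which forces $m>2n+2$. $\square$

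## 4. Integration over the unipotent radical

In this section
$$W=\bigoplus_{i=1}^jF[t]/(t^{l_i})\,e_i,\qquad 1\le l_i\le k,$$
and $j'$ is the number of $i$ with $l_i\ge2$. Put $R_W=F_W/F_{\bar W}$. We represent $R_W$ by the forms with all $\rho(e_i,e_{i'})=0$. For $\phi\in\mathcal S((W\otimes V)_{\mathbf A})$ and $\rho\in F_W$, define a Schwartz–Bruhat function on $(\bar W\otimes V)_{\mathbf A}$ by
$$\phi_\rho(\bar x)=\int_{x\mapsto\bar x}\phi(x)\psi_\rho(x)\,dx .$$
The integral is over a coset of $(tW\otimes V)_{\mathbf A}$. On the $G(\mathbf A)$-orbit of a rational point, $\phi_\rho$ depends only on the class of $\rho$ in $R_W$. By Nakayama's lemma, $x\in(W\otimes V)^\circ$ if and only if $\bar x$ has rank $j$.

**Lemma 4.1.** *Let $\bar x\in\bar W\otimes V$ have full rank in $\big(W/(tW+\ker t)\big)\otimes V$. Then $\rho\mapsto\phi_\rho(\bar x)$ is the Fourier transform of a Schwartz–Bruhat function $h$ on $(R_W^*)_{\mathbf A}$, which is non-negative if $\phi$ is. Moreover*
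$$\int_{[N]}\sum_{x\mapsto\bar x}\phi(xu)\,du=\sum_{\tau\in R_W^*}h(\tau)=\sum_{\rho\in R_W}\phi_\rho(\bar x).\tag{4.1}$$

*Proof.* Write $x=\sum e_i\otimes x_i$, with $x_i=\sum_{c<l_i}x_{i,c}t^c$. The vectors $x_{i,0}$ are fixed, and those with $l_i\ge2$ are linearly independent. Let $X$ be the affine space of such $x$. Define $\tau:X\to R_W^*$ by $\tau(x)(\rho)=\frac12\rho(x,x)$.

Up to constant factors, the coordinates of $\tau$ are the coefficients of $t^c$ in $(x_i,x_{i'})$, for $i\le i'$ and $1\le c<\min(l_i,l_{i'})$. Such a coefficient equals
$$(x_{i,0},x_{i',c})+(x_{i,c},x_{i',0})+(\text{a polynomial in the }x_{\bullet,c'}\text{ with }c'<c).$$
For fixed $c$, the first two terms define a linear map $\lambda_c$ of the vectors $x_{i,c}$ with $l_i>c$. It is surjective, by linear independence. Hence a triangular polynomial automorphism of $X$ turns $\tau$ into a linear projection. This automorphism preserves Schwartz–Bruhat functions and the measure. So the integral $h$ of $\phi$ along the fibres of $\tau$ is a Schwartz–Bruhat function, with Fourier transform $\phi_\rho(\bar x)$.

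The kernel of $\lambda_c$ consists of the tuples $(x_{i,0}Z)_i$ with $Z\in\mathfrak{so}(V)$. Indeed, a bilinear form on $Y\times V$ that is alternating on a subspace $Y$ extends to an alternating form on $V$. So if two points of a fibre agree modulo $t^c$, we can apply some $\exp(t^cZ)$ to one of them and make them agree modulo $t^{c+1}$. Thus $N$ is transitive on each fibre, over $F$ and over $\mathbf A$. It also preserves the gauge form on the fibre.

Unipotent groups have Tamagawa number $1$. The fibre over $\tau\in R_W^*$ therefore contributes $h(\tau)$ to the left side of (4.1). The second equality is Poisson summation. $\square$

We shall have to interchange the sum over $\rho$ with the integral over $[G]$, and for this we recall reduction theory [Bo, W]. For $b>0$ let $\underline b$ be the idele equal to $b^{1/[F:\mathbb Q]}$ at the infinite places and to $1$ elsewhere.

Choose a basis $v_1,\dots,v_m$ of $V$ adapted to a Witt decomposition, with $v_1,\dots,v_r$ spanning an isotropic subspace. Let $A^+$ be the set of $a=(a_1\ge\dots\ge a_r\ge1)$. Such an $a$ multiplies $v_l$ by $\underline{a_l}^{-1}$ and its dual vector by $\underline{a_l}$, and it fixes the anisotropic kernel. We put $a_l=1$ for $l>r$, and
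$$\delta_m(a)=\prod_{l\le r}a_l^{m-2l}.$$
There is a compact set $\Omega\subset G(\mathbf A)$ such that, for all continuous $f\ge0$ on $[G]$,
$$\int_{A^+}\inf_{\omega\in\Omega}f(a\omega)\,\frac{da}{\delta_m(a)}\ll\int_{[G]}f\ll\int_{A^+}\sup_{\omega\in\Omega}f(a\omega)\,\frac{da}{\delta_m(a)}.\tag{4.2}$$
A character $\prod a_l^{\epsilon_l}$ is integrable on $A^+$ if and only if $\epsilon_1+\dots+\epsilon_p<0$ for $1\le p\le r$. The corresponding partial sum for $\delta_m$ is $p(m-p-1)$.

**Lemma 4.2.** *If $r=0$ or $m>j+\max(r+1,j'+2)$, then*
$$\sum_{\rho\in R_W}\int_{[G]}\sum_{\bar x\in(\bar W\otimes V)^\circ}|\phi_\rho(\bar xg)|\,dg<\infty .$$

*Proof.* Write $W=W_0\oplus W'$, where $W_0$ is the sum of the $j-j'$ summands of length $1$. Then $R_W=R_{W'}$. We work in the snt-module $M'=W'\oplus W'^*$, which has $j'$ summands. Put
$$U_\rho=U(W',\rho),\qquad U_\rho^-=U(tW',\rho|_{tW'}),\qquad I=U_\rho\cap U_\rho^- .$$
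The symplectic complement of $I$ is $I^\perp=U_\rho+U_\rho^-$, and $tI^\perp\subset I$. Let $B_\rho=I^\perp/U_\rho^-$. This is $\bar W'$ with a norm depending on $\rho$, and
$$H(I)=H(I^\perp)=H(U^-_\rho)H(B_\rho).$$

For a function $\phi$ on $(W'\otimes V)_{\mathbf A}$, the formula for the Heisenberg action gives $\phi_\rho(\bar x)=E((x+\rho x)\cdot\phi,U_\rho^-)$. Apply Lemma 3.1 to the bounded family $\phi(x_0,\cdot)/\Phi_{W_0}(x_0)$. We obtain
$$|\phi_\rho(x_0,\bar x')|\ll H(U_\rho^-)^{-m/2}\,\Phi_{W_0}(x_0)\,\Phi_{B_\rho}(\bar x').\tag{4.3}$$

By reduction theory for $GL_{j'}$, the space $B_\rho$ has an $F$-basis $w_1,\dots,w_{j'}$ with
$$\Big\|\sum\xi_iw_i\Big\|_v\asymp\max_i|\xi_i\underline{b_i}|_v,\qquad b_1\ge\dots\ge b_{j'}.$$
The constants are independent of $\rho$, and equal $1$ for almost all $v$. The norms of $B_\rho$ dominate the fixed quotient norms of $\bar W'$, so we may assume that $b_{j'}\ge1$. We have $H(B_\rho)\asymp b_1\cdots b_{j'}$.

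We need two facts. The first is
$$\sum_{\rho\in R_W}H(U_\rho^-)^{-s}H(B_\rho)^{j'+1-2s}<\infty\qquad(s>j'+1).\tag{4.4}$$
To prove it, define $H(U_{\rho+\beta})$ for $\beta\in(F_{\bar W'})_{\mathbf A}$ as the adelic norm of the wedge of the vectors $w+(\rho+\beta)w$, with $w$ running over a basis of $W'$. At each place choose an orthonormal symplectic basis of $I^\perp/I$ adapted to $U_\rho^-/I$. Then $U_{\rho+\beta}/I$ is the graph of a symmetric matrix $\beta'$ which is an affine function of $\beta$, and
$$H(U_{\rho+\beta})=H(I)H(B_\rho)\,\|\textstyle\bigwedge^{j'}(1,\beta')\|,\qquad d\beta=H(B_\rho)^{j'+1}d\beta'.$$
So $\int H(U_{\rho+\beta})^{-s}d\beta$ is a fixed positive multiple of the term of (4.4). The sum of these integrals over $R_W$ is
$$\int_{[F_{\bar W'}]}\sum_{\rho\in F_{W'}}H(U_{\rho+\beta})^{-s}d\beta\ll\sum_{\rho\in F_{W'}}H(U_\rho)^{-s},$$
since $[F_{\bar W'}]$ is compact. This is finite by Theorem 2.2.

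The second fact is
$$H(U_\rho^-)\ll b_1^{\dim tW'}.\tag{4.5}$$
At each place, lift $w_i$ to $\tilde w_i\in I_v^\perp$ with the same norm. Choose pairs $(c,i)$ with $c\ge1$ such that the $t^cw_i$ form a basis of $\bigoplus_{c\ge1}t^cW'/t^{c+1}W'$. The wedge of the corresponding $t^c\tilde w_i$ is a rational generator of $\det I$, independent of $v$ and of the lifts. Hadamard's inequality gives $H(I)\ll b_1^{\dim tW'}$, and (4.5) follows.

Now write $\bar x'=\sum x_{il}\,w_i\otimes v_l$. If $\Phi_{B_\rho}(\bar x'a\omega)\ne0$, the $x_{il}$ lie in a fixed fractional ideal. If $\bar x'$ has rank $j'$, then for each $i$ there is a non-zero entry $x_{i'l}$ with $i'\le i\le l$, and for this entry $b_{i'}/a_l\ge b_i/a_i$. Counting lattice points, we get for every $A$
$$\sum_{x_0,\,\bar x'}\Phi_{W_0}(x_0a\omega)\Phi_{B_\rho}(\bar x'a\omega)\ll\prod_{l\le r}a_l^{j-j'}\prod_{i\le j',\,l\le r}\max\Big(1,\frac{a_l}{b_i}\Big)\prod_{i\le j'}\max\Big(1,\frac{b_i}{a_i}\Big)^{-A}.\tag{4.6}$$

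If $r=0$, the right side is at most $b_1^{-A}$. By (4.4) and (4.5), this is summable over $\rho$ when $A$ is large.

Let $r>0$. Then $m\ge2j'+3$, so we may replace $m/2$ in (4.3) by $s=j'+\frac54$. Let $D(a,b)$ be the right side of (4.6) multiplied by $\delta_m(a)^{-1}\prod b_i^{j'+3/2}$. By (4.2) and (4.4), it suffices to show that $\sup_bD(a,b)$ is integrable on $A^+$.

For $u>0$, let $p$ be the number of $l$ with $\log a_l>u$, and let $q$ be the number of $i$ with $\log b_i>u$. Then
$$\log D=\int_0^\infty\Big[p(j+p+1-m)+q\big(j'+\tfrac32-p\big)-A\max(0,q-p)\Big]du .$$
The bracket is affine in $q$ on $[0,p]$, and decreasing for $q\ge p$ if $A\ge j'+2$. At $q=0$ it is $p(j+p+1-m)\le-p$. At $q=p$ it is $p(j+j'+\frac52-m)\le-p/2$. Hence $D\le\prod_l a_l^{-1/2}$, which is integrable. $\square$

## 5. The Siegel–Weil formula

For a submodule $W\subset M_-$, let $\phi_{W,\rho}$ be the function $\phi_\rho$ formed from the restriction of $\phi$ to $(W\otimes V)_{\mathbf A}$. We regard a vector space $B$ as a module with $t=0$. Then $\mathrm{It}_B$ and $\mathrm{Et}_B$ are pieces of the classical theta integral and Eisenstein series.

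**Proposition 5.1.** *Assume (1.1). For every submodule $W\subset M_-$,*
$$\mathrm{It}_W(\phi)=\sum_{\rho\in R_W}\mathrm{It}_{\bar W}(\phi_{W,\rho}),$$
*and both sides converge absolutely.*

*Proof.* We have $j=\dim(W\cap\ker t)\le n$ and $j'=\dim(tW\cap\ker t)\le n'$, so Lemma 4.2 applies. Write the integral over $[G^q]$ as $\int_{[G]}\int_{[N]}$. Apply (4.1) to $g\cdot\phi$, noting that $(g\cdot\phi)_\rho(\bar x)=\phi_\rho(\bar xg)$ for $g\in G(\mathbf A)$. Lemma 4.2 justifies the interchange. The same computation for a non-negative Schwartz–Bruhat majorant of $\phi$ shows that the left side converges absolutely. $\square$

*Proof of Theorem 1.1.* The first assertion is Theorem 3.2. Let $m>2n+2$. Then $m-r\ge m/2>n+1$ and $m>n+n'+2$, so (1.1) holds.

For a vector space $B$ with $m>2\dim B+2$, Weil's theorem [W] states that $\sum_{B'\subset B}\mathrm{It}_{B'}=\sum_{B'\subset B}\mathrm{Et}_{B'}$, with absolute convergence. By induction on $\dim B$,
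$$\mathrm{It}_B=\mathrm{Et}_B\qquad(m>2\dim B+2).\tag{5.1}$$
Proposition 5.1 now gives
$$\mathrm{It}_W(\phi)=\sum_{\rho\in R_W}\sum_{\beta\in F_{\bar W}}\int\phi_{W,\rho}\,\psi_\beta\,d\bar x=\sum_{\rho\in R_W}\sum_{\beta\in F_{\bar W}}E(\phi,U(W,\rho+\beta))=\mathrm{Et}_W(\phi).$$
If $\phi\ge0$, we sum over $W$ by monotone convergence and find $\mathrm{It}(\phi)=\mathrm{Et}(\phi)<\infty$. Every $\phi$ has a non-negative Schwartz–Bruhat majorant, so the general case follows by dominated convergence. $\square$

## 6. Convergence of the theta integral

Put $\theta_N(\phi)=\int_{[N]}\theta(u\cdot\phi)\,du$. The following lemma controls $\theta_N$ on smaller orthogonal groups.

**Lemma 6.1.** *Let $V=V_1\perp V_2$ with $\dim V_1>2n+2$, and put $G_1=O(V_1)$. Then for $\phi\ge0$,*
$$\int_{[G_1]}\theta_N(g\cdot\phi)\,dg<\infty .$$

*Proof.* Passing to a majorant, we may assume that $\phi=\phi_1\otimes\phi_2$ with $\phi_i\ge0$. To $x=(x_1,x_2)\in M_-\otimes V$ we attach two submodules. The first is the $W$ with $x\in(W\otimes V)^\circ$. The second is the smallest $W_1\supset tW$ with $x_1\in W_1\otimes V_1$. Put $B=W_1/tW$. By Lemma 4.1, the pair $(W,W_1)$ contributes
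$$J(W,W_1)=\int_{[G_1]}\sum_{\bar x_1\in(B\otimes V_1)^\circ}\sum_{\bar x_2}\sum_{\rho\in R_W}\phi_{1,\rho}(\bar x_1g)\,\phi_{2,\rho}(\bar x_2)\,dg .$$
Here $\bar x_2$ runs over the elements of $\bar W\otimes V_2$ that have full rank in $(W/W_1)\otimes V_2$.

Let $Z=F_{W/tW_1}\subset F_W$. A form $\rho\in F_W$ lies in $Z$ if and only if $\rho(W_1,tW)=0$, that is, if and only if $\rho|_{W_1}\in F_B$. Hence $\phi_{1,\rho}(\bar x_1g)$ depends only on $\rho$ modulo $Z$. The innermost sum is therefore
$$\sum_{\rho\in F_W/Z}\phi_{1,\rho}(\bar x_1g)\,\Psi_\rho(\bar x_2),\qquad \Psi_\rho(\bar x_2)=\sum_{\zeta\in Z/F_{\bar W}}\phi_{2,\rho+\zeta}(\bar x_2).\tag{6.1}$$

The operator $t$ kills $W_1/tW_1$, so Lemma 4.1 applies to the module $W/tW_1$, the space $V_2$ and the point $\bar x_2$. Let $N_2$ be the unipotent radical for $V_2$. We obtain
$$\Psi_\rho(\bar x_2)=\int_{[N_2]}\ \sum_{\substack{y\in(W/tW_1)\otimes V_2\\ y\mapsto\bar x_2}}\ \int_{(tW_1\otimes V_2)_{\mathbf A}}(\phi_2\psi_\rho)((y+z)u)\,dz\,du .$$
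In particular $|\Psi_\rho|\le\Psi_0$. For fixed $W_1$, the element $y$ determines both $W$ and $\bar x_2$. So
$$\sum_W\sum_{\bar x_2}\Psi_0(\bar x_2)\le\int_{[N_2]}\int_{[tW_1\otimes V_2]}\sum_{x\in M_-\otimes V_2}\phi_2((x+z)u)\,dz\,du\le C.\tag{6.2}$$
The constant $C$ is independent of $W_1$, because the integrand is bounded for all $z\in(M_-\otimes V_2)_{\mathbf A}$ and all $u$ in a compact set.

The terms of (6.1) are absolutely summable. They are the Fourier coefficients of a non-negative function on the compact dual of $F_W/Z$, namely the restriction of the periodization of the function $h$ of Lemma 4.1. Choose Fejér weights $c_\nu$ on $F_W/Z$: these are finitely supported positive definite functions with $0\le c_\nu\le1$ and $c_\nu\to1$. The sums (6.1) weighted by $c_\nu$ are non-negative and tend to (6.1). Fatou's lemma gives
$$J(W,W_1)\le\sum_{\rho\in F_W/Z}|\mathrm{It}_B(\phi_{1,\rho})|\ \sum_{\bar x_2}\Psi_0(\bar x_2),$$
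where $\mathrm{It}_B$ refers to $V_1$.

By (5.1), we have $\mathrm{It}_B(\phi_{1,\rho})=\sum_{\beta\in F_B}E(\phi_1,U(W_1,\rho|_{W_1}+\beta))$. As $\rho$ runs over representatives of $F_W/Z$ and $\beta$ runs over $F_B$, the forms $\rho|_{W_1}+\beta$ are distinct. With (6.2) we conclude that
$$\sum_{W_1}\sum_WJ(W,W_1)\le C\sum_{U\in Gr(M,t)}|E(\phi_1,U)|.$$
This is finite by Theorem 3.2. $\square$

*Proof of Theorem 1.2.* If $r=0$, then $[G^q]$ is compact. Assume $r>0$.

*Necessity.* Let $\phi\ge0$ be positive definite, with $\phi(0)>0$. Let $Y\subset M_-\otimes V$ be an $F$-subspace stable under $N$ and $A^+$. Poisson summation on $Y$ gives, for $u\in N(\mathbf A)$, $a\in A^+$ and $\omega\in\Omega$,
$$\theta(ua\omega\cdot\phi)\ge\int_{Y_{\mathbf A}}\phi(yua\omega)\,dy\gg|\det(a|_Y)|^{-1}.$$
We use two such subspaces, with kernels taken in $M_-$:
$$Y_1=\ker t\otimes\langle v_1,\dots,v_r\rangle,\qquad Y_2=\ker t^2\otimes Fv_1+\ker t\otimes v_1^\perp .$$
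The second is stable under $N$ because $v_1Z\in v_1^\perp$ for $Z\in\mathfrak{so}(V)$. They give the lower bounds $(a_1\cdots a_r)^n$ and $a_1^{n+n'}$. By (4.2), convergence forces $nr<r(m-r-1)$ and $n+n'<m-2$. This is (1.1).

*Sufficiency.* Assume (1.1) and put $c=n-n'$. Each summand of $M_-$ of length at least $2$ embeds in $F[t]/(t^k)$. Hence
$$\sum_x|\phi(xg)|\le\vartheta_1(g)^c\,\vartheta(g)^{n'},$$
where $\vartheta_1$ and $\vartheta$ are the theta series of suitable non-negative functions on $V_{\mathbf A}$ and $(V[t]/(t^k))_{\mathbf A}$. The group $N$ acts trivially on the first space, and $\vartheta_1(a\omega)\ll a_1\cdots a_r$. Put
$$\Theta_\nu(a)=\sup_{\omega\in\Omega}\int_{[N]}\vartheta(ua\omega)^\nu\,du .$$
By (4.2), it suffices to prove that $\Theta_{n'}/\delta_{m-c}$ is integrable on $A^+$. For $n'=0$ this follows from $m-n>r+1$, so assume $n'\ge1$.

Suppose that $\nu\geq1$ and $\max(2r,2\nu+3)\le m_1\le m$. Choose a non-degenerate subspace $V_1$ of dimension $m_1$ that contains the split part of $V$. Apply Lemma 6.1 to the snt-module $H_k^\nu$, using a test function that majorizes all the relevant translates by compact sets. The left inequality of (4.2) for $O(V_1)$ then gives
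$$\int_{A^+}\Theta_\nu(a)\,\frac{da}{\delta_{m_1}(a)}<\infty.\tag{6.3}$$

By (1.1) we have $m-c\ge2n'+3$. If also $m-c\ge2r$, then (6.3) with $\nu=n'$ and $m_1=m-c$ finishes the proof.

Otherwise $2r>m-c\ge r+n'+2$, so $r\ge n'+3$. Take $\nu=r-2$ and $m_1=2r$, and put $\eta=n'/\nu<1$. Jensen's inequality gives $\Theta_{n'}\le\Theta_\nu^\eta$. By Hölder's inequality and (6.3), it suffices that $(\delta_{2r}^\eta/\delta_{m-c})^{1/(1-\eta)}$ be integrable. This holds if
$$\eta(2r-p-1)<r+n'+1-p\qquad(1\le p\le r).$$
Both sides are affine in $p$. At $p=1$ the inequality reads $2n'+2\eta<r+n'$, and at $p=r$ it reads $n'+\eta<n'+1$. Both are true. $\square$

## 7. The formula when the Eisenstein series diverges

Let $B$ be a vector space of dimension $j$. Let $f\in\mathcal S((B\otimes V)_{\mathbf A})$ be finite under the stabilizer in $Sp(B\oplus B^*)(\mathbf A)$ of a self-dual family of norms, and let $H$ be the corresponding height. The Siegel Eisenstein series is
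$$\mathcal E_B(f,s)=\sum_{U}E(f,U)H(U)^{-s},$$
where $U$ runs over all Lagrangian subspaces of $B\oplus B^*$. It continues meromorphically in $s$.

We use the extended Siegel–Weil theorem of Kudla–Rallis, Sweet and Yamana [KR, Sw, Y]; see [GQT] for a uniform account. It states that if $r=0$ or $m-r>j+1$, then $\mathcal E_B(f,s)$ is holomorphic at $s=0$ and
$$\mathcal E_B(f,0)=\varkappa_{m,j}\sum_{B'\subset B}\mathrm{It}_{B'}(f).\tag{7.1}$$
The constant $\varkappa_{m,j}\in\{1,2\}$ depends only on $m$ and $j$, and it equals $1$ for $m>j+1$.

We remove the smaller cells recursively. Put $\mathrm{Et}^{\rm reg}_0(f)=f(0)$, and for $B\neq 0$ put
$$\mathrm{Et}^{\rm reg}_B(f)=\varkappa_{m,j}^{-1}\,\mathcal E_B(f,0)-\sum_{B'\subsetneq B}\mathrm{Et}_{B'}^{\rm reg}(f).\tag{7.2}$$
When $m>2j+2$, this is the convergent sum $\mathrm{Et}_B(f)$ over the big cell.

Now consider the cell of $(W,\rho)$ in $Gr(M,t)$. Put $I=U(W,\rho)\cap U(tW,\rho|_{tW})$. Then $I^\perp/I\cong\bar W\oplus\bar W^*$ is killed by $t$, and the cell is the big cell in its Lagrangian Grassmannian. The map $\phi\mapsto\phi_{W,\rho}$ goes to the Weil representation of $(I^\perp/I)\otimes V$. It is equivariant for the stabilizer of $I$, up to a character. So if $\phi$ is $K$-finite, then $\phi_{W,\rho}$ is finite under the stabilizer of the induced norms on $I^\perp/I$. We define the *regularized value* of the cell to be $\mathrm{Et}^{\rm reg}_{\bar W}(\phi_{W,\rho})$.

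Theorem 1.3 is the following statement.

**Theorem 7.1.** *Assume (1.1), and let $\phi$ be $K$-finite. Then*
$$\mathrm{It}(\phi)=\sum_{W\subset M_-}\Big(\sum_{\rho\in R_W}\mathrm{Et}^{\rm reg}_{\bar W}(\phi_{W,\rho})\Big).$$
*The series in (7.2), each inner series, and the outer series converge absolutely.*

*Proof.* By (1.1), formula (7.1) applies to every $B$ of dimension at most $n$. Induction on $\dim B$ shows that (7.2) converges absolutely and that $\mathrm{Et}^{\rm reg}_B=\mathrm{It}_B$. By Proposition 5.1, the inner series converges absolutely to $\mathrm{It}_W(\phi)$. By Theorem 1.2, the series $\sum_W\mathrm{It}_W(\phi)$ converges absolutely to $\mathrm{It}(\phi)$. $\square$

Finally we show that the sum over the cells does not commute with the limit in $s$. Let $F=\mathbb Q$, $\psi_\infty(x)=e^{2\pi ix}$ and $M=H_2$, with generators $e_1,e_2$. Let $V$ be the quaternion algebra ramified at $2$ and $\infty$, with $\frac12(x,x)=Q(x)$ the reduced norm. Let $L$ be the Hurwitz order.

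We use the polarization $M=(\mathbb Qe_1+\mathbb Qe_2)\oplus tM$. It differs from the previous one by a signed permutation of the basis, so heights are unchanged. In this model let
$$\phi(e_1\otimes x_1+e_2\otimes x_2)=\phi_0(x_1)\phi_0(x_2),\qquad \phi_0(x)=e^{-2\pi Q(x_\infty)}\mathbf 1_{\hat L}(x_{\rm fin}).$$

**Proposition 7.2.** *Formula (1.2) holds for this $\phi$.*

*Proof.* One $t$-Lagrangian subspace is $tM$, and it contributes $1$. The others are spanned by $t\ell$ and $q\ell+p\ell^*$. Here $\ell=ce_1+de_2$ is a primitive integral vector, taken up to sign; $\ell^*\in tM$ is an integral vector with $\langle\ell,\ell^*\rangle=1$; and $p/q\in\mathbb Q$ is in lowest terms with $q\ge1$. Put $y=c^2+d^2$. Then $H(U)=|p+iqy|$ and
$$E(\phi,U)=\int_{V_{\mathbf A}}\phi(\ell\otimes x)\,\psi\big(\tfrac pqQ(x)\big)\,dx .$$

The archimedean factor is $-\frac12(p/q+iy)^{-2}$. The finite factor is $q^{-2}$ for odd $q$, and $-2q^{-2}$ for even $q$. Put $\epsilon(q)=-\frac12$ for odd $q$ and $\epsilon(q)=1$ for even $q$. The series in (1.2) is then $1+\sum_\ell\mathcal F(y,s)$, where
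$$\mathcal F(y,s)=\sum_{q\ge1,\ (p,q)=1}\epsilon(q)\,(p+iqy)^{-2}\,|p+iqy|^{-s}.$$

This is a Hecke Eisenstein series of weight $2$, with its leading term removed. Its Fourier expansion has the form
$$\mathcal F(y,s)=C(s)\,y^{-1-s}+\mathcal R(y,s).$$
Near $s=0$, the function $\mathcal R$ is holomorphic and is $O(e^{-y})$ uniformly for $y\ge1$. With $\varphi$ denoting Euler's function,
$$C(s)=\sum_{q\ge1}\frac{\epsilon(q)\varphi(q)}{q^{2+s}}\int_{\mathbb R}\frac{dx}{(x+i)^2|x+i|^{s}}
=\frac{(2^{-s}-1)\,\zeta(1+s)}{2(1-2^{-2-s})\,\zeta(2+s)}\cdot\frac{-s\sqrt\pi\;\Gamma(\frac{1+s}2)}{(s+2)\,\Gamma(1+\frac s2)} .$$
As $s\to0^+$ we have
$$C(s)\sim\frac{2\log2}{\pi}\,s,\qquad \sum_\ell y^{-1-s}\sim\frac3{\pi s}.$$
So the limit in (1.2) equals $1+\sum_\ell\mathcal R(y,0)+6\log 2/\pi^2$.

On the theta side, the element $1+tZ$ of $N(\mathbf A)$ multiplies $\phi$ by $\psi((x_1,x_2Z))$. Integration over $[N]$ therefore retains exactly the linearly dependent pairs $(x_1,x_2)$, and
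$$\mathrm{It}(\phi)=1+\sum_\ell\mathrm{It}_{\mathbb Q\ell}(\phi).$$
By (7.1) with $j=1$ and $m=4$, we have $\mathrm{It}_{\mathbb Q\ell}(\phi)=\mathcal F(y,0)=\mathcal R(y,0)$. This proves (1.2). $\square$
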